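\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
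\newtheorem*{rem}{Remark}

\begin{document}
\title{Finiteness of Iwasawa cohomology for analytic Lubin--Tate $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a finite extension of $\Qp$. We show that the complex defining the Iwasawa cohomology of an $L$-analytic Lubin--Tate $(\varphi,\Gamma)$-module over the Robba ring is always perfect over the algebra of locally $L$-analytic distributions on $\Gamma$. The rank and the slopes are arbitrary, and the coefficients may be any affinoid algebra. This solves the coadmissibility problem left open by Steingart, who treated trianguline modules. We deduce the Euler--Poincar\'e formula for analytic cohomology. For the module attached to an $L$-analytic Galois representation we prove, moreover, that the first Iwasawa cohomology group is generated by finitely many norm compatible families of Galois cohomology classes.
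\end{abstract}

\tableofcontents

\section{Introduction}

In their work \cite{KPX} on arithmetic families, Kedlaya, Pottharst, and Xiao consider for a cyclotomic $(\varphi,\Gamma)$-module $M$ over the Robba ring the complex
\[
\Psi^\bullet(M)\colon\quad 0\to M\overset{\psi-1}{\longrightarrow}M\to 0\ ,
\]
placed in degrees $1$ and $2$, whose cohomology is the Iwasawa cohomology of $M$. Their central theorem says that $\Psi^\bullet(M)$ is perfect over the distribution algebra of $\Gamma$. Suppose now that $\Qp$ is replaced by a finite extension $L$ and the cyclotomic tower by a Lubin--Tate tower. The natural objects are then the $L$-analytic $(\varphi,\Gamma)$-modules: by a theorem of Berger \cite{Ber} the \'etale ones correspond to the $L$-analytic Galois representations. The algebra of locally $L$-analytic distributions on $\Gamma$ acts on $\Psi^\bullet(M)$, and one expects the same finiteness to hold. Steingart \cite{St2} showed that the cohomology of $\Psi^\bullet(M)$ is coadmissible if and only if it agrees with the analytic cohomology of the Lubin--Tate deformation of $M$. He verified this for trianguline modules, and he reduced it for a larger class of modules to the \'etale case. The problem remained open in general, even for \'etale modules with coefficients in a field, and we are not aware of later progress on it.

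Our aim here is to solve this problem for all $L$-analytic modules over all affinoid coefficient rings, in the strong form that $\Psi^\bullet(M)$ is perfect.

\subsection{Outline of the paper}

In section \ref{seclocal} we assume that the base field contains a Lubin--Tate period. The $L$-analytic characters of a small open subgroup of $\Gamma$ then form an open disc, and we study the localizations of $\Psi^\bullet(M)$ at affinoids mapping to this disc. After describing $M^{\psi=0}$ we show that each localization is perfect (Prop.\ \ref{localperfect}). The main point is Prop.\ \ref{boundary}: near the boundary of the disc the localization is a vector bundle placed in degree $1$. The reason is that $\varphi$ moves each annulus towards the unit circle, while the part of $M$ living on any fixed closed annulus does not contribute near the boundary of the character disc. This makes $1-\varphi$ invertible after localization. No estimate of the norm of $\varphi$ or $\psi$ is used, so the slopes of $M$ play no role.

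Section \ref{secglobal} contains the main results. We first recover the cohomology of $\Psi^\bullet(M)$ as the global sections of its localizations (Thm.\ \ref{coadmissible}). This gives coadmissibility and the comparison with the Lubin--Tate deformation at the same time. Next we prove that $\Psi^\bullet(M)$ is quasi-isomorphic to a complex of finite projective modules in degrees $0,1,2$ (Thm.\ \ref{perfect}). At this point the assumption on the period is removed. The Euler--Poincar\'e formula (Thm.\ \ref{euler}) follows by reading off the rank of this complex near the boundary. In the last subsection we show that for an $L$-analytic Galois representation the first cohomology group is generated by classical Iwasawa cohomology classes (Thm.\ \ref{galois}).

\subsection{Relation to earlier finiteness results}

Two of the ingredients are known in substance. The projectivity of $M^{\psi=0}$ over the Robba ring of $\Gamma$ is due to Schneider and Venjakob \cite{SV2}, and to Steingart \cite{St1} in families; its cyclotomic model is Thm.\ 3.1.1 in \cite{KPX}. The finiteness of analytic cohomology over an affinoid is the main result of \cite{St1}, and rests on the Cartan--Serre method as used by Kedlaya and Liu \cite{KL}. We need both statements with control of the annuli involved, so we prove them again (Prop.\ \ref{kerpsi} and \ref{localperfect}), following the same ideas. What is new is the behaviour at the boundary and the passage from the localizations back to $M^{\psi=1}$. In \cite{KPX} finiteness is proven first and the comparison with the cyclotomic deformation is derived from it. We argue in the opposite order.

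\subsection{Relation to Iwasawa theory}

The eigenspaces of $\psi$ on $M$ are the spaces through which the Lubin--Tate versions of Perrin-Riou's exponential and regulator maps are defined \cite{BF,SV2}. Perfectness is what one needs in order to form their determinants, as in the work \cite{MSVW} on $\varepsilon$-isomorphisms in rank one. Special cases of the Euler--Poincar\'e formula were known, notably those of rank one and trianguline modules, by the computations in \cite{FX,Col}. Deducing such a formula from the rank of $M^{\psi=1}$, through the map $1-\varphi\colon M^{\psi=1}\to M^{\psi=0}$, is a familiar argument in the cyclotomic theory; see section 2.7 of \cite{PZ} for a version in several variables.

\subsection{Notations}\label{secnotations}

Let $o$ be the ring of integers of $L$, $\pi$ a uniformizer, and $q=|o/\pi|$. We use the Lubin--Tate group with $[\pi](T)=\pi T+T^q$ and write $t$ for its logarithm. Put $\Gamma:=o^\times$ and $\Gamma_n:=1+\pi^no$. We fix $h\geq 1$ such that $\log\colon\Gamma_n\to\pi^no$ is an isomorphism with inverse $\exp$ for all $n\geq h$, and put $U:=\Gamma_h$. Let $F$ be a complete field with $L\subseteq F\subseteq\Cp$, and let $A$ be an $F$-affinoid algebra. For a compact $L$-analytic group $G$ we write $D(G,L)$ for the algebra of locally $L$-analytic distributions and $D(G,A):=A\hot_LD(G,L)$.

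Let $\bB$ be the open unit disc over $F$. Choose $r_0\in p^{\mathbb{Q}}$ with $|\pi|^{1/(q-1)}<r_0<1$ and put $r_n:=r_0^{1/q^n}$. By an \emph{interval} we mean $I=[m,n]$ or $I=[m,\infty)$ with integers $0\leq m\leq n$. We denote by $\bB^I$ the annulus $r_m\leq|T|\leq r_n$ (resp.\ $r_m\leq |T|<1$), so that $[\pi]^{-1}(\bB^I)=\bB^{I+1}$. Put $\cR_A^I:=\cO(\Sp A\times\bB^I)$. The Robba ring is $\cR_A:=\bigcup_m\cR_A^{[m,\infty)}$. It carries the $A$-linear operators $\varphi(T)=[\pi](T)$ and $\gamma(T)=[\gamma](T)$ ($\gamma\in\Gamma$).

A \emph{$(\varphi,\Gamma)$-module} $M$ of rank $d$ over $\cR_A$ is the base change of a finite projective module $M^{[0,\infty)}$ of rank $d$ over $\cR_A^{[0,\infty)}$, for some choice of $r_0$, equipped with an isomorphism $\varphi^*M^{[0,\infty)}\cong M^{[1,\infty)}$ and a commuting continuous semilinear action of $\Gamma$. Here $M^I$ stands for the base change to $\cR^I_A$. For an affinoid algebra $B$ over $A$ we write $M_B$ for the base change to $\cR_B$. The restriction maps between the $M^I$ are injective, and we often suppress them. If $I$ and $J$ are bounded and $I\cap J\neq\emptyset$, Tate's acyclicity theorem gives the exact sequence
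\begin{equation}\label{MV}
0\to M^{I\cup J}\to M^I\oplus M^J\to M^{I\cap J}\to 0\ .
\end{equation}
On $\cR_A$ we put $\psi:=q^{-1}\varphi^{-1}\circ\operatorname{Tr}_{\cR_A/\varphi(\cR_A)}$. The rule $\psi(f\varphi(v))=\psi(f)v$ defines a $\Gamma$-equivariant left inverse $\psi\colon M^{I+1}\to M^I$ of $\varphi$, and we denote its kernel by $N^{I+1}$. Replacing $\varphi$ by $c^{-1}\varphi$ with $c\in A^\times$ replaces $\psi$ by $c\psi$. Hence our results cover all normalizations of $\psi$.

Let $I$ be bounded. The map $\Gamma\to\End_A(M^I)$ to the Banach algebra of bounded operators is norm continuous, hence locally $\Qp$-analytic (cf.\ Lemma 2.2.14 in \cite{KPX}, and \cite{St1}). One calls $M$ \emph{$L$-analytic} if the derivative of this map is $L$-linear for all bounded $I$. Equivalently, there is a bounded operator $\nabla$ on $M^I$ with $\gamma=\exp(\log(\gamma)\nabla)$ for $\gamma$ close to $1$. \emph{From now on $M$ is $L$-analytic of rank $d$.} Integration (Thm.\ 2.2 in \cite{ST2}) gives a continuous algebra homomorphism $D(\Gamma,A)\to\End_A(M^I)$. Since the Dirac distributions span a dense subspace, this action commutes with $\varphi$, $\psi$, and restriction.

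We shall use three standard facts.
\begin{itemize}
\item[(ML)] A sequence of Fr\'echet spaces whose transition maps have dense image has vanishing $\varprojlim^1$. So for a sequence $(C_n^\bullet)_n$ of complexes with such terms we have $h^i\varprojlim C_n^\bullet=\varprojlim h^iC_n^\bullet$ whenever $\varprojlim^1h^{i-1}C_n^\bullet=0$.
\item[(QS)] Let $X=\bigcup_nX_n$ be a quasi-Stein space. Taking global sections is an exact equivalence from coherent sheaves on $X$ to coadmissible $\cO(X)$-modules. The rings $\cO(X_n)$ are flat over $\cO(X)$, and $\cF(X_n)=\cO(X_n)\otimes\cF(X)$ and $\varprojlim^1\cF(X_n)=0$ for coherent $\cF$. Finitely presented modules are coadmissible. A coadmissible module has a canonical Fr\'echet topology in which its finitely generated submodules are closed. See \cite{Ki2} and section 3 of \cite{ST3}. The statements on modules hold over any Fr\'echet--Stein algebra, in particular over $D(\Gamma,L)$ (Thm.\ 5.1 in \cite{ST3}).
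\item[(CS)] Let $C_1^\bullet\to C_2^\bullet$ be a morphism of bounded complexes of Banach modules over an affinoid algebra. If it is completely continuous in each degree and surjective on cohomology, then each $h^iC_2^\bullet$ is finitely generated (\cite{Ki1}; Lemma 1.10 in \cite{KL}).
\end{itemize}

\section{The $\psi$-complex over the character space}\label{seclocal}

\subsection{The kernel of $\psi$}\label{seckerpsi}

In section \ref{seclocal} we assume that the base field contains a period $\Omega$ of the Lubin--Tate group, and we denote this field by $K$ instead of $F$. For $a\in o$ put $\eta(a,T):=\exp(a\Omega t)\in 1+To_K[[T]]$. By the Fourier theory of Schneider and Teitelbaum (Thm.\ 2.3 and 3.6 in \cite{ST1}) the rule $\delta_a\mapsto\eta(a,T)$ extends to an isomorphism $D(o,K)\cong\cO(\bB)$ of Fr\'echet algebras. We have $\eta(a,[b](T))=\eta(ab,T)$, so $D(\pi^no,K)$ corresponds to $\varphi^n(\cO(\bB))$. Consequently the $\eta(a,T)$, with $a$ running through representatives of $o/\pi^n$, form a basis of $\cO(\bB)$ over $\varphi^n(\cO(\bB))$. For $n=1$ this also shows that $\psi(\eta(a,T))=0$ if $a\in o^\times$. We obtain for all $n\geq1$
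\begin{equation}\label{decomp}
N^{I+n}=\bigoplus_{a\in(o/\pi^n)^\times}\eta(a,T)\varphi^n(M^I)=D(\Gamma,K)\otimes_{D(\Gamma_n,K)}\eta(1,T)\varphi^n(M^I)\ .
\end{equation}

For $n\geq h$ we identify $\Gamma_n$ with $o$ via $\pi^{-n}\log$, and we let $Z_n\in D(\Gamma_n,K)$ be the element corresponding to $T$. Put $Z:=Z_h$, so that $Z_n=[\pi^{n-h}](Z)$. We write $X:=\Sp A\times\bB$ with coordinate $z$, and identify $D(U,A)$ with $\cO(X)$ by sending $Z$ to $z$. The commutative algebra $D(\Gamma,A)$ is finite free over $D(U,A)$. It is therefore the ring of functions on a finite flat covering $Z\colon\cW\to X$, the character space of $\Gamma$ over $A$. For $I\subseteq[h,\infty)$ we put
\[
\cW^I:=Z^{-1}(\Sp A\times\bB^{I-h})\ ,\quad\text{so that}\quad \cW^{J+n}=Z_n^{-1}(\Sp A\times \bB^J)
\]
for all intervals $J$ and all $n\geq h$. If $I$ is bounded, the continuity of $\cO(\bB)\to\End_A(M^I)$ gives constants $C_I>0$ and $\rho_I<1$ with
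\begin{equation}\label{spectral}
\|Z^k\|_{\End_A(M^I)}\leq C_I\rho_I^k\qquad(k\geq0)\ .
\end{equation}

\begin{lem}\label{perturb}
Let $R$ be the ring of functions on $\Sp A\times\{r\leq|T|\leq s\}$, with the norm $\|\sum a_iT^i\|=\max_i|a_i|\max(r^i,s^i)$. Let $S$ be a bounded $A$-linear operator on $R^k$ with $\|S-T\|<r$. Then $f\mapsto f(S)$ defines a continuous $R$-module structure on $R^k$, and the standard basis is also a basis for this structure.
\end{lem}
\begin{proof}
Write $\|S-T\|=\varepsilon r$ with $\varepsilon<1$. Since $\|T\|\leq s$ and $\|T^{-1}\|\leq r^{-1}$, the operator $S$ is invertible and satisfies the same two bounds. By telescoping we get $\|S^i-T^i\|\leq\varepsilon\max(r^i,s^i)$ for all $i\in\mathbb{Z}$. Hence $f(S)$ converges and $\|f(S)-f(T)\|\leq\varepsilon\|f\|$ for all $f\in R$. If $e_1,\dots,e_k$ is the standard basis, the map $(f_j)_j\mapsto\sum_jf_j(S)e_j$ differs from the identity of $R^k$ by an operator of norm at most $\varepsilon$. So it is bijective.
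\end{proof}

\begin{pro}\label{kerpsi}
There exist an integer $n_1\geq h$ and a vector bundle $\cN$ of rank $d$ on $\cW^{[n_1,\infty)}$ with topological $D(\Gamma,A)$-linear isomorphisms $N^I\cong\cN(\cW^I)$ for all intervals $I\subseteq[n_1,\infty)$, compatible with restriction.
\end{pro}
\begin{proof}
Let $J$ be one of the intervals $[0,0]$, $[0,1]$, $[1,1]$. The proof has three steps.

\emph{Step 1. For large $n$ the element $Z_n$ acts almost like $T$.} Transport the action of $\Gamma_n$ on $\eta(1,T)\varphi^n(M^J)$ to $M^J$. For $x\in o$ the element $\gamma=\exp(\pi^nx)$ then acts by the operator $H_n(x):=\eta(e_n(x),T)\circ\gamma$, where $e_n(x):=\pi^{-n}(\exp(\pi^nx)-1)$. The series $e_n(x)-x$ tends to $0$ in the Tate algebra $L\langle x\rangle$ as $n\to\infty$. So for large $n$ we have
\[
H_n(x)=\eta(x,T)G_n(x)\ ,\qquad G_n(x):=\exp\big((e_n(x)-x)\Omega t\big)\exp(\pi^nx\nabla)\ ,
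\]
and $G_n$ tends to $1$ in the Gauss norm of $\End_A(M^J)\langle x\rangle$. Let $\mu\in D(o,K)$ be the distribution corresponding to $T$. The function $x\mapsto\eta(x,T)\in\End_A(M^J)$ is locally analytic, so $G\mapsto\int\eta(x,T)G(x)\,d\mu$ is a bounded map from $\End_A(M^J)\langle x\rangle$ to $\End_A(M^J)$. Therefore the operator $S_n=\int H_n(x)\,d\mu$ by which $Z_n$ acts converges in norm to $\int\eta(x,T)\,d\mu=T$.

\emph{Step 2. The structure of $M^J$ under $S_n$.} Choose a complement $E$ with $M^{[0,1]}\oplus E=(\cR_A^{[0,1]})^k$, and let $E^J$ be its base change to $\cR_A^J$. There is an $n_1\geq h$ such that Lemma \ref{perturb} applies to $S_n\oplus T$ on $M^J\oplus E^J$ for all $n\geq n_1$ and all three $J$. The new module structure preserves both summands and is the old one on $E^J$. Hence it makes $M^J$ a finite projective $\cR_A^J$-module $M^J_n$ of rank $d$. The same basis of the direct sum works for all three intervals, so $M_n^J=\cR_A^J\otimes M_n^{[0,1]}$. Since polynomials in $Z_n$ are dense in $D(\Gamma_n,K)$, this module structure extends the transported action of $D(\Gamma_n,K)$.

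\emph{Step 3. Gluing.} We have $\cO(\cW^{J+n})=D(\Gamma,K)\otimes_{D(\Gamma_n,K)}\cR_A^J$. Thus \eqref{decomp} reads $N^{J+n}=\cO(\cW^{J+n})\otimes_{\cR_A^J}M_n^J$. So $N^{[n,n+1]}$ is finite projective of rank $d$ over $\cO(\cW^{[n,n+1]})$, and its restrictions to the two ends are $N^{[n,n]}$ and $N^{[n+1,n+1]}$. The two module structures obtained on a common end agree: both are continuous and extend the action of $D(\Gamma,A)$, and $D(\Gamma,A)[Z^{-1}]$ is dense in $\cO(\cW^{[n,n]})$. These modules therefore glue to a vector bundle $\cN$. The description of its sections over any $\cW^I$ follows from the sheaf property of $I\mapsto N^I$.
\end{proof}

For bounded $I$ the module $N^I$ is the image of the projector $1-\varphi\psi$ on $M^I$, so its formation commutes with completed base change. Hence for any affinoid algebra $B$ over $A$ the Proposition holds for $M_B$ \emph{with the same} $n_1$, the bundle being the pullback of $\cN$.

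\subsection{Perfectness over an affinoid}

For $m\geq1$ let $\Psi_m^\bullet(M)$ be the subcomplex $M^{[m,\infty)}\overset{\psi-1}{\longrightarrow}M^{[m,\infty)}$ of $\Psi^\bullet(M)$. Its terms are Fr\'echet spaces. The following observation does not need the period.

\begin{lem}\label{radius}
The inclusion $\Psi^\bullet_m(M)\to\Psi^\bullet(M)$ is a quasi-isomorphism for all $m\geq1$.
\end{lem}
\begin{proof}
The operator $\psi$ is zero on $M^{[m+1,\infty)}/M^{[m,\infty)}$, so $\Psi_{m+1}^\bullet(M)/\Psi_m^\bullet(M)$ is acyclic. Now take the union over $m$.
\end{proof}

By a \emph{test pair} $(B,z)$ we mean an affinoid algebra $B$ over $A$ together with an element $z\in B$ of spectral norm less than $1$, that is, a morphism $\Sp B\to X$. If $C$ is a module or a complex of modules over $B[Z]$, we write $C_z$ for the cone of $Z-z\colon C\to C$. The localization of the $\psi$-complex at $(B,z)$ is $\Psi^\bullet(M_B)_z$. It lies in degrees $0,1,2$, and by Lemma \ref{radius} it is quasi-isomorphic to $\Psi_m^\bullet(M_B)_z$ for every $m\geq 1$.

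\begin{pro}\label{localperfect}
For every test pair $(B,z)$ the complex $\Psi^\bullet(M_B)_z$ is quasi-isomorphic to a complex of finite projective $B$-modules in degrees $0,1,2$. For every morphism $B\to B'$ of affinoid algebras the map $B'\otimes^{\mathbf{L}}_B\Psi^\bullet(M_B)_z\to\Psi^\bullet(M_{B'})_z$ is a quasi-isomorphism.
\end{pro}
\begin{proof}
Choose $m\geq n_1$ such that $r_{m-h}$ exceeds the spectral norm of $z$. For $I\subseteq[m,\infty)$ the function $Z-z$ is a unit on $\cW^I\times_{\Sp A}\Sp B$, so it is bijective on $N_B^I$. Therefore
\begin{equation}\label{psiqis}
\psi\colon(M_B^I)_z\to(M_B^{I-1})_z\quad\text{is a quasi-isomorphism for }I\subseteq[m,\infty)\ .
\end{equation}
For $m\leq a<b$ consider the complex of Banach $B$-modules
\[
C^{a,b}:=\big(M_B^{[a,b]}\overset{\psi-1}{\longrightarrow}M_B^{[a,b-1]}\big)_z\ .
\]
We claim that the restriction maps between these complexes are quasi-isomorphisms. For $b\geq a+2$ the cokernel of $C^{a,b}\to C^{a+1,b}$ is
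\[
\big(M_B^{[a+1,b]}/M_B^{[a,b]}\to M_B^{[a+1,b-1]}/M_B^{[a,b-1]}\big)_z\ .
\]
Here $\psi$ induces zero and restriction induces an isomorphism by \eqref{MV}, so this is acyclic. The cokernel of $C^{a,b+1}\to C^{a,b}$ is
\[
\big(M_B^{[a,b]}/M_B^{[a,b+1]}\to M_B^{[a,b-1]}/M_B^{[a,b]}\big)_z\ .
\]
This time restriction induces zero. The target equals $M_B^{[a-1,b-1]}/M_B^{[a-1,b]}$ by \eqref{MV}, so the complex is acyclic by \eqref{psiqis}. This proves the claim. By (ML) the complex $\Psi^\bullet_m(M_B)_z=\varprojlim_bC^{m,b}$ is quasi-isomorphic to each $C^{a,b}$.

The quasi-isomorphism $C^{m,m+3}\to C^{m+1,m+2}$ shrinks every annulus at both ends. So it is completely continuous, and the cohomology is finitely generated by (CS). Each term of $C^{a,b}$ is a direct summand of a Banach $B$-module with an orthonormal basis, and in particular it is flat. As $B$ is noetherian, there is a quasi-isomorphism $P^\bullet\to C^{a,b}$ from a complex of finite projective modules in degrees $0,1,2$. Its cone is a bounded exact complex of such direct summands. By the open mapping theorem the cone is continuously contractible, so it stays exact after applying $B'\hot_B(\cdot)$. Since the same $m$ works for $B'$, the second statement follows.
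\end{proof}

\subsection{The boundary of the character space}

In the last proof the annulus was chosen after $z$. We now do the opposite. Fix $m:=n_1$. By \eqref{spectral} we may choose $n_2\geq m+1$ with
\[
r_{n_2-h}>\max(\rho_{[m,m+1]},\rho_{[m+1,m+1]})\ .
\]
Put $X^\partial:=\Sp A\times\bB^{[n_2-h,\infty)}\subset X$. The operator $1-\varphi\psi$ in degree $1$ defines a morphism of complexes
\[
\theta\colon\Psi_m^\bullet(M_B)\to N_B^{[m+1,\infty)}[-1]\ ,
\]
which is $1-\varphi$ on $h^1$.

\begin{pro}\label{boundary}
Let $(B,z)$ be a test pair such that $\Sp B$ maps into $X^\partial$. Then $\theta$ induces a quasi-isomorphism from $\Psi_m^\bullet(M_B)_z$ to the pullback of $Z_*\cN$ to $\Sp B$, placed in degree $1$.
\end{pro}
\begin{proof}
We write $\iota$ for the restriction from an interval starting at $m$ to the one starting at $m+1$ with the same upper end.

\emph{Step 1. The map $\iota$ becomes invertible.} By the choice of $n_2$ the element $z$ is a unit and $z^{-1}Z$ is topologically nilpotent on $M_B^{[m,m+1]}$ and $M_B^{[m+1,m+1]}$. So $Z-z$ is bijective on these two modules. Applying \eqref{MV} to $[m,m+1]$ and $[m+1,b]$ we see that
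\[
\iota\colon(M_B^{[m,b]})_z\to(M_B^{[m+1,b]})_z
\]
is a quasi-isomorphism for all $b\geq m+1$.

\emph{Step 2. The map $\iota-\varphi$ becomes invertible.} For $b\geq m+1$ let $E_b$ be the total cohomology of $(M_B^{[m,b]})_z$, and let $R_b\colon E_{b+1}\to E_b$ be induced by restriction. Since $\varphi$ maps $M_B^{[m,b]}$ to $M_B^{[m+1,b+1]}$, Step 1 allows us to define
\[
\Phi_b:=\iota^{-1}\varphi\colon E_b\to E_{b+1}\qquad\text{and}\qquad u_b:=R_b\Phi_b\colon E_b\to E_b\ .
\]
Both $\varphi$ and $\iota$ commute with restriction, so $u_b=\Phi_{b-1}R_{b-1}$ for $b\geq m+2$. It follows that $u_b^{k+1}=\Phi_{b-1}u_{b-1}^kR_{b-1}$. As $E_{m+1}=0$, induction on $b$ shows that every $u_b$ is nilpotent. The map induced on $E_b$ by $\iota-\varphi\colon M_B^{[m,b]}\to M_B^{[m+1,b]}$ is $\iota\circ(1-u_b)$, hence it is bijective. Passing to the limit over $b$ by (ML), we find that
\begin{equation}\label{phiqis}
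\iota-\varphi\colon(M_B^{[m,\infty)})_z\to(M_B^{[m+1,\infty)})_z
\end{equation}
is a quasi-isomorphism.

\emph{Step 3. Conclusion.} We have $\psi-1=\psi\circ(\iota-\varphi)$ and $(1-\varphi\psi)\circ\varphi=0$. So $\theta$ factors as
\[
\Psi^\bullet_m(M_B)\xrightarrow{(\iota-\varphi,\ \id)}\big(M_B^{[m+1,\infty)}\overset{\psi}{\to}M_B^{[m,\infty)}\big)\xrightarrow{1-\varphi\psi}N_B^{[m+1,\infty)}[-1]\ .
\]
The second arrow is a quasi-isomorphism because $\psi\varphi=\id$. The first becomes one after applying $(\cdot)_z$, by \eqref{phiqis}. By Prop.\ \ref{kerpsi} the module $N_B^{[m+1,\infty)}$ consists of the sections of the pullback of $Z_*\cN$ to the quasi-Stein space $\Sp B\times\bB^{[m+1-h,\infty)}$, where the second factor has coordinate $Z$. On this space $Z-z$ is a nonzerodivisor that cuts out the graph of $z$. By (QS) it is injective on $N_B^{[m+1,\infty)}$, and its cokernel is the restriction of the bundle to the graph.
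\end{proof}

\section{Iwasawa cohomology}\label{secglobal}

\subsection{Coadmissibility}

We still work over $K$, and we keep $m=n_1$. Let $X_n=\Sp B_n$ be the affinoid $|z|\leq r_n$ in $X$, and put
\[
\mathbf{M}:=\varprojlim_nM_{B_n}^{[m,\infty)}\ .
\]
Explicitly, $\mathbf{M}$ consists of the power series $\sum_{i\geq0}v_iz^i$ with $v_i\in M^{[m,\infty)}$ such that $\|v_i\|_{M^I}\rho^i\to0$ for all bounded $I\subset[m,\infty)$ and all $\rho<1$. The ring $\cO(X)$ acts on $\mathbf{M}$ by multiplication of power series in $z$, and on $M^{[m,\infty)}$ through its identification with $D(U,A)$.

\begin{lem}\label{division}
The formula $\ev(\sum v_iz^i):=\sum Z^iv_i$ defines an exact sequence
\[
0\to\mathbf{M}\overset{Z-z}{\longrightarrow}\mathbf{M}\overset{\ev}{\longrightarrow}M^{[m,\infty)}\to0
\]
of $\cO(X)$-modules whose maps commute with $\psi$.
\end{lem}
\begin{proof}
The sum converges by \eqref{spectral}. The map $\ev$ is $\cO(X)$-linear and surjective, it commutes with $\psi$, and it kills the image of $Z-z$. Given $f=\sum v_iz^i\in\mathbf{M}$, put $w_j:=\sum_{i>j}Z^{i-j-1}v_i$. For $\rho_I\leq\rho<1$ we have
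\[
\|w_j\|_{M^I}\rho^j\leq C_I\rho^{-1}\sup_{i>j}\|v_i\|_{M^I}\rho^i\ ,
\]
so $g:=\sum w_jz^j$ lies in $\mathbf{M}$. Comparing coefficients gives $(z-Z)g=f-\ev(f)$, which proves exactness in the middle. If $(Z-z)f=0$, then $v_j=Z^kv_{j+k}$ for all $j,k\geq0$. The right hand side tends to $0$ as $k\to\infty$, so $f=0$.
\end{proof}

\begin{thm}\label{coadmissible}
The $D(U,A)$-modules $M^{\psi=1}$ and $M/(\psi-1)M$ are coadmissible. Let $\cH^1$ and $\cH^2$ be the corresponding coherent sheaves on $X$.
\begin{enumerate}
\item[$(1)$] For each test pair $(B,z)$ we have $B\otimes^{\mathbf{L}}_{D(U,A)}\Psi^\bullet(M)\cong\Psi^\bullet(M_B)_z$ in the derived category.
\item[$(2)$] On $X^\partial$ the sheaf $\cH^2$ vanishes, and $1-\varphi$ induces an isomorphism $\cH^1\cong Z_*\cN$.
\item[$(3)$] $M/(\psi-1)M$ is a finitely generated $A$-module.
\end{enumerate}
\end{thm}
\begin{proof}
Put $C_n^\bullet:=\Psi_m^\bullet(M_{B_n})_z$ and $C^\bullet:=\varprojlim_nC_n^\bullet$. The maps $B_{n+1}\to B_n$ are flat. So by Prop.\ \ref{localperfect} the modules $h^iC_n^\bullet$ form a coherent sheaf $\cH^i$ on $X$, whose sections on any affinoid subdomain $\Sp B$ are $h^i\Psi^\bullet_m(M_B)_z$. By (ML) and (QS) we have $h^iC^\bullet=\cH^i(X)$. On the other hand, $C^\bullet$ is the Koszul complex of $\psi-1$ and $Z-z$ on $\mathbf{M}$. By Lemmas \ref{division} and \ref{radius} the maps
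\[
C^\bullet\overset{\ev}{\longrightarrow}\Psi_m^\bullet(M)\longrightarrow\Psi^\bullet(M)
\]
are $\cO(X)$-linear quasi-isomorphisms. Hence $h^i\Psi^\bullet(M)=\cH^i(X)$ is coadmissible.

By (QS) the map $B_n\otimes_{\cO(X)}C^\bullet\to C_n^\bullet$ is a quasi-isomorphism. Every morphism $\Sp B\to X$ factors through some $X_n$, so $(1)$ follows from Prop.\ \ref{localperfect}.

By Prop.\ \ref{boundary} we have $\cH^2=0$ and $\theta\colon\cH^1\cong Z_*\cN$ on $X^\partial$. Take a class in $h^1C^\bullet$ with image $v\in M^{\psi=1}$. It is represented by a pair $(f,g)\in\mathbf{M}^2$ with $\ev(f)=v$, and its image in $Z_*\cN$ is the class of $(1-\varphi\psi)f$ modulo $Z-z$. Since $f\equiv v$ modulo $Z-z$, this is the class of $(1-\varphi)v$. So $(2)$ holds.

For large $n$ the restriction $\cH^2(X_{n+1})\to\cH^2(X_n)$ is bijective by $(2)$, and both sides equal $\cH^2(X)$. Choosing generators we get a surjection $B_{n+1}^k\to\cH^2(X_n)$ that factors through $B_n^k$. It is therefore a completely continuous map of Banach $A$-modules, and (CS) gives $(3)$.
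\end{proof}

\begin{rem}
A test pair defines a character $U\to B^\times$. On the twist of $M_B$ by the inverse of this character, $Z$ acts through the difference of $Z$ and $z$ in the Lubin--Tate group law. This difference is $Z-z$ times a unit of $o[[Z,z]]$. Thus $C_n^\bullet$ is the Koszul complex of $\psi-1$ and $Z$ on the Lubin--Tate deformation of $M$ over $X_n$, and $\Psi^\bullet(M)\cong\varprojlim_nC_n^\bullet$ is the comparison studied in \cite{St2}. It is essential in the proof that one $m$ serves for all $n$. This is provided by Lemma \ref{radius}, and it fails for the complex built from $\varphi-1$, as \eqref{phiqis} shows.
\end{rem}

\subsection{Perfectness}

The ring $\cO(X)$ is not noetherian, and a coadmissible module need not be finitely generated. The next lemma is a version of Forster's counting argument \cite{For}.

\begin{lem}\label{generators}
Let $\cF$ be a coherent sheaf on $X$ whose fibres have bounded dimension. Let $E$ be a Fr\'echet space over a closed subfield of $K$, and let $E\to\cF(X)$ be a continuous linear map whose image spans every fibre. Then finitely many elements of $E$ generate $\cF(X)$ over $\cO(X)$.
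\end{lem}
\begin{proof}
Suppose $\cF\neq0$. Let $\nu$ be the largest dimension of a fibre, and let $Y\subseteq X$ be the closed analytic subset where it is attained. For each $n$ pick a point on each irreducible component of $Y\cap X_n$. The elements of $E$ that vanish in the fibre at one of these countably many points form a proper closed subspace. By Baire's theorem some $v\in E$ vanishes at none of them. For the sheaf $\cF/\cO_Xv$, the locus of fibres of dimension $\nu$ is then empty or has smaller dimension than $Y$. After at most $\nu(\dim X+1)$ such steps we reach the zero sheaf. The statement follows from (QS).
\end{proof}

We now return to an arbitrary base field $F$.

\begin{thm}\label{perfect}
Let $A$ be an affinoid algebra over a complete field $F$ with $L\subseteq F\subseteq\Cp$, and let $M$ be an $L$-analytic $(\varphi,\Gamma)$-module over $\cR_A$. Then $\Psi^\bullet(M)$ is quasi-isomorphic to a complex of finite projective $D(\Gamma,A)$-modules in degrees $0,1,2$. The modules $M^{\psi=1}$ and $M/(\psi-1)M$ are finitely presented over $D(\Gamma,A)$.
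\end{thm}
\begin{proof}
Put $K:=\Cp$ and $\Lambda:=D(U,A)$. For a Fr\'echet space $E$ over $F$ put $E_K:=K\hot_FE$. The Banach space $K$ over $F$ is of countable type, so it has a Schauder basis containing $1$. Thus $E_K$ is the space of null sequences in $E$ indexed by this basis. In particular $E\mapsto E_K$ preserves exact sequences of Fr\'echet spaces, and $E$ is functorially a direct summand of $E_K$. We have $\Lambda_K=\cO(X)$, where now $X=\Sp A_K\times\bB$, and $\Psi_1^\bullet(M)_K=\Psi_1^\bullet(M_K)$.

\emph{Step 1. The image of $\psi-1$ is closed.} Put $E:=M^{[1,\infty)}$. By Thm.\ \ref{coadmissible}$(3)$ we can extend $\psi-1$ to a continuous surjection $E_K\oplus A_K^k\to E_K$, which is then open. The preimage of $(\psi-1)E_K$ is the sum of $E_K$ and a submodule of $A_K^k$, so it is closed. Hence $(\psi-1)E_K$ is closed, and so is $(\psi-1)E=E\cap(\psi-1)E_K$. It follows that the groups $h^i\Psi_1^\bullet(M)$ are Fr\'echet spaces and that their formation commutes with $(\cdot)_K$.

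\emph{Step 2. Finite free resolutions.} Call a Fr\'echet $\Lambda$-module $H$ \emph{good} if the module $H_K$ is coadmissible and its sheaf is locally free on $\Sp A_K\times\bB^{[n,\infty)}$ for some $n$. The groups $h^i\Psi_1^\bullet(M)$ are good by Step 1 and Thm.\ \ref{coadmissible}.

Let $H$ be good. The fibres of its sheaf have bounded dimension, because $X$ is the union of an affinoid and of a space with finitely many connected components on which the sheaf is locally free. By Lemma \ref{generators}, applied to all global sections, $H_K$ is finitely generated. The open mapping theorem then shows that its topology is the canonical one. The $K$-span of $H$ is dense in $H_K$, so we may apply Lemma \ref{generators} again, this time to the space $H$. We obtain a map $\Lambda^k\to H$ that becomes surjective over $K$, and is therefore surjective. Its kernel is again good, since the kernel of a surjection of vector bundles is a vector bundle. By iteration $H$ has a resolution by finite free $\Lambda$-modules.

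In particular the cohomology groups of $\Psi_1^\bullet(M)$ are finitely presented over $\Lambda$, and there is a quasi-isomorphism $P^\bullet\to\Psi_1^\bullet(M)$ from a complex of finite free $\Lambda$-modules in degrees at most $2$.

\emph{Step 3. Truncation.} The complex $P^\bullet$ is exact in degrees $\leq0$. So $Q:=\Coker(P^{-1}\to P^0)$ is a Fr\'echet space, and $P^\bullet$ is quasi-isomorphic to $Q\to P^1\to P^2$. We show that $Q$ is projective. The map $P_K^\bullet\to\Psi_1^\bullet(M_K)$ is a quasi-isomorphism. By Thm.\ \ref{coadmissible}$(1)$ and Prop.\ \ref{localperfect} the complex $B_n\otimes P_K^\bullet$ has Tor-amplitude in $[0,2]$, so $B_n\otimes Q_K$ is flat for all $n$. Thus $Q_K$ corresponds to a vector bundle $\mathcal{Q}$ on $X$. The sheaf of homomorphisms from $\mathcal{Q}$ to $\cO_X\otimes P^0_K$ surjects onto the sheaf of endomorphisms of $\mathcal{Q}$. By (QS) the identity lifts, so $P_K^0\to Q_K$ has a $\Lambda_K$-linear section. The composite $Q\to Q_K\to P^0_K\to P^0$ is a $\Lambda$-linear section of $P^0\to Q$.

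\emph{Step 4. From $U$ to $\Gamma$.} Any $D(\Gamma,A)$-module $H$ is functorially a direct summand of $D(\Gamma,A)\otimes_\Lambda H$, by means of the map
\[
v\mapsto[\Gamma:U]^{-1}\sum_{\gamma\in\Gamma/U}\gamma\otimes\gamma^{-1}v\ .
\]
Finite presentation, and perfectness with Tor-amplitude in $[0,2]$, are preserved by base change and pass to direct summands. So both assertions hold over $D(\Gamma,A)$.
\end{proof}

\subsection{The Euler--Poincar\'e characteristic formula}

In this subsection the base field $K$ contains $\Omega$. Let $\cR_A(\Gamma):=\varinjlim_n\cO(\cW^{[n,\infty)})$ be the Robba ring of $\Gamma$.

\begin{cor}\label{heart}
The map $1-\varphi$ induces an isomorphism
\[
\cR_A(\Gamma)\otimes_{D(\Gamma,A)}M^{\psi=1}\cong M^{\psi=0}\ .
\]
If $A=K$, then $M^{\psi=1}$ is the direct sum of the finite dimensional submodule $M^{\varphi=1}$ and a finite projective $D(\Gamma,K)$-module of rank $d$.
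\end{cor}
\begin{proof}
Let $n\geq n_2$. Since $M^{\psi=1}$ is finitely presented, its base change to $\cO(\cW^{[n,\infty)})$ is the module of sections of its sheaf on this quasi-Stein space. By Thm.\ \ref{coadmissible}$(2)$ this module is $N^{[n,\infty)}$. The first statement follows by taking the union over $n$.

Let $A=K$. Then $\cH^1$ is a coherent sheaf on the disc which is locally free on $X^\partial$. So its torsion subsheaf has finite support, and the quotient is a vector bundle. A section is torsion if and only if it vanishes on $X^\partial$, that is, if and only if it is killed by $1-\varphi$. The quotient $M^{\psi=1}/M^{\varphi=1}$ is finitely generated, and it is projective by the arguments in Steps 3 and 4 of the proof of Thm.\ \ref{perfect}. Its rank is $d$ on $\cW^{[n_2,\infty)}$. This subspace meets every connected component of $\cW$, because $\cW\to X$ is finite and flat.
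\end{proof}

The Herr complex $\Phi\Gamma^\bullet(M)$ is the Koszul complex of the commuting operators $\varphi-1$ and $Z$ on $M$, in degrees $0,1,2$ (cf.\ \cite{SV2,St1}). Its cohomology groups are modules over $D(\Gamma,A)/(Z)=A[\Gamma/U]$. The analytic cohomology of $M$ is $H^i_{an}(M):=(h^i\Phi\Gamma^\bullet(M))^{\Gamma/U}$.

\begin{thm}\label{euler}
Let $M$ be an $L$-analytic $(\varphi,\Gamma)$-module of rank $d$ over $\cR_K$. Then
\[
\dim_KH^0_{an}(M)-\dim_KH^1_{an}(M)+\dim_KH^2_{an}(M)=-d\ .
\]
\end{thm}
\begin{proof}
The pair $(\id,-\psi)$ maps the complex $M\overset{\varphi-1}{\longrightarrow}M$ onto $\Psi^\bullet(M)$. Its kernel is $M^{\psi=0}$, on which $Z$ is bijective by Prop.\ \ref{kerpsi}. So $\Phi\Gamma^\bullet(M)$ is quasi-isomorphic to the cone of $Z$ on $\Psi^\bullet(M)$, which is $K[\Gamma/U]\otimes^{\mathbf{L}}_{D(\Gamma,K)}\Psi^\bullet(M)$. Taking invariants, we see that $H^\bullet_{an}(M)$ is the cohomology of the derived fibre of $\Psi^\bullet(M)$ at the trivial character. By Thm.\ \ref{perfect} the Euler characteristic of the derived fibres is constant on each connected component of $\cW$. By Thm.\ \ref{coadmissible}$(2)$ it equals $-d$ on $\cW^{[n_2,\infty)}$, which meets every component.
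\end{proof}

\subsection{Galois representations}

In this subsection $A=F=L$. Let $L_\infty/L$ be the Lubin--Tate extension and put $\tau:=\chi_{cyc}\chi_{LT}^{-1}$. Let $\OO$ be the $\pi$-adic completion of $o[[T]][T^{-1}]$, and put $\OO^\dagger:=\OO\cap\cR_L$. Let $V$ be an $L$-analytic representation of $G_L$ on an $L$-vector space of dimension $d$, and let $V_0\subset V$ be a stable lattice. We denote by $\bD$ the \'etale $(\varphi,\Gamma)$-module over $\OO$ attached to $V_0$ \cite{KR}. By Thm.\ C and D in \cite{Ber} it descends to an \'etale $(\varphi,\Gamma)$-module $\bD^\dagger$ over $\OO^\dagger$, and $M:=\cR_L\otimes\bD^\dagger$ is $L$-analytic.

We recall two results of Schneider and Venjakob. First, the operator $\psi_L:=\frac{q}{\pi}\psi$ preserves $\bD$, and there are isomorphisms of $o[[\Gamma]]$-modules
\[
\bD^{\psi_L=1}\cong H^1_{Iw}(L_\infty/L,V_0(\tau))\ ,\qquad\bD/(\psi_L-1)\bD\cong H^2_{Iw}(L_\infty/L,V_0(\tau))
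\]
(Thm.\ 5.13 in \cite{SV1}). Here $o[[\Gamma]]$ acts on $\bD$ by continuity in the weak topology. As is well known, the first group is finitely generated over $o[[\Gamma]]$, and the second is finitely generated over $o$ by local duality. Second, let $\bD^*$ be the dual module. The pairing
\[
\{\cdot,\cdot\}\colon\bD^*\times\bD\to o\ ,\qquad\{y,x\}:=\res(y(x)\,dt)
\]
makes the locally compact modules $\bD^*/\pi^n$ and $\bD/\pi^n$ Pontryagin dual to each other, and it satisfies
\begin{equation}\label{adjoint}
\{\varphi(y),x\}=\{y,\psi_L(x)\}
\end{equation}
(section 3 of \cite{SV1}). Identity \eqref{adjoint} amounts to $\res(\psi_L(f)\,dt)=\res(f\,dt)$, so by continuity it holds over $\cR_L$ as well.

Fix a basis of $\bD^\dagger$. For $r_0$ close enough to $1$ it is a basis of $M^{[0,\infty)}$. We write elements of $\bD$ and $M$ as series $x=\sum_ix_iT^i$ with $x_i\in L^d$, and we put $|x|_s:=\sup_i|x_i|s^i$ and $r:=r_1$. Since $\psi_L\colon M^{[1,1]}\to M^{[0,0]}$ is bounded, there is a constant $C$ with
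\begin{equation}\label{psibound}
|\psi_L(x)|_{r^q}\leq C|x|_r\qquad(x\in M^{[1,\infty)})\ .
\end{equation}
We give $M^{\psi_L=1}$ the topology induced from $M^{[1,\infty)}$, in which it lies by Lemma \ref{radius}. The first lemma is the Lubin--Tate form of an argument of Cherbonnier and Colmez \cite{CC}.

\begin{lem}\label{overconv}
We have $\bD^{\psi_L=1}\subseteq\bD^\dagger$, and hence $\bD^{\psi_L=1}\subseteq M^{\psi_L=1}$.
\end{lem}
\begin{proof}
Let $x\in\bD^{\psi_L=1}$. Let $x^{(n)}$ be obtained from $x$ by deleting the terms with $x_i\in\pi^no^d$. It has finitely many terms of negative degree. For every $s$ it minimizes $|\cdot|_s$ among the elements of $\bD$ congruent to $x$ modulo $\pi^n$, and $\psi_L(x^{(n)})$ is such an element. As its coefficients are integral, we get
\[
|x^{(n)}|_r^q\leq|x^{(n)}|_{r^q}\leq|\psi_L(x^{(n)})|_{r^q}\leq C|x^{(n)}|_r\ .
\]
So $|x^{(n)}|_r\leq C^{1/(q-1)}$ for all $n$. Therefore $|x|_r$ is finite, and $x$ converges for $r<|T|<1$.
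\end{proof}

\begin{lem}\label{functional}
Every continuous linear form $\lambda\colon M^{\psi_L=1}\to L$ is of the form $\{y,\cdot\}$ for some $y\in(\bD^\dagger)^*[1/p]$.
\end{lem}
\begin{proof}
Choose $k\geq0$ with $Cr^{(q-1)k}\leq1/2$, and write $x^+:=\sum_{i\geq-k}x_iT^i$. If $\psi_L(x)=x$ and $i<-k$, then \eqref{psibound} gives
\[
|x_i|r^i\leq r^{(q-1)k}|x|_{r^q}\leq\tfrac12|x|_r\ .
\]
Hence $|x|_r=|x^+|_r$. For $r\leq s<1$ it follows that $\max(|x|_r,|x|_s)\leq r^{-k}|x^+|_s$. By continuity there are $s<1$ and $C'$ with $|\lambda(x)|\leq C'|x^+|_s$ on $M^{\psi_L=1}$. The Hahn--Banach theorem gives vectors $\lambda_i\in L^d$ with $|\lambda_i|\leq C's^i$ such that $\lambda(x)=\sum_{i\geq-k}\lambda_i\cdot x_i$. The series $\sum_{i\geq-k}\lambda_iT^{-i-1}$ has bounded coefficients and converges for $s<|T|<1$. Dividing it by the unit $dt/dT$ of $o[[T]]$ gives the coordinates of $y$ in the dual basis.
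\end{proof}

\begin{thm}\label{galois}
Any finite set of generators of $H^1_{Iw}(L_\infty/L,V_0(\tau))=\bD^{\psi_L=1}$ over $o[[\Gamma]]$ generates $M^{\psi_L=1}$ over $D(\Gamma,L)$.
\end{thm}
\begin{proof}
By Thm.\ \ref{perfect} the module $M^{\psi_L=1}$ is finitely presented. By the open mapping theorem its topology is the canonical one. So the submodule generated by the given finite set is closed. By the Hahn--Banach theorem it suffices to show that a continuous linear form $\lambda$ vanishing on this submodule is zero.

After scaling, Lemma \ref{functional} gives $\lambda=\{y,\cdot\}$ with $y\in(\bD^\dagger)^*$. The form $\{y,\cdot\}$ is continuous on $\bD$ in the weak topology and kills all $\Gamma$-translates of the generators. So it kills $\bD^{\psi_L=1}$. Let $\pi^k$ annihilate the torsion submodule of $\bD/(\psi_L-1)\bD$. By the snake lemma $\pi^k$ annihilates the cokernel of $\bD^{\psi_L=1}\to(\bD/\pi^n)^{\psi_L=1}$ for all $n$. Hence $\pi^ky$ is orthogonal to $(\bD/\pi^n)^{\psi_L=1}$.

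By \eqref{adjoint} and Pontryagin duality, $\pi^ky$ lies in the closure of $(\varphi-1)(\bD^*/\pi^n)$. This subgroup is open, hence closed, because $\sum_j\varphi^j$ converges on the vectors whose coordinates are divisible by a high power of $T$. So the equation $(\varphi-1)w=\pi^ky$ is solvable modulo every $\pi^n$. Each set of solutions is finite, being a coset of $(\bD^*/\pi^n)^{\varphi=1}$. Therefore there is a solution $w\in\bD^*$.

Append the entry $1$ to the coordinate vector of $w$. Since $(\bD^\dagger)^*$ is \'etale, the resulting vector $v$ over $\OO$ satisfies $\varphi(v)=Gv$ for a matrix $G$ over $\OO^\dagger$. By Prop.\ 1.2.7 in \cite{Ked} any such vector is overconvergent. So $w\in(\bD^\dagger)^*$, and $w$ can be paired with $M$. For $x\in M^{\psi_L=1}$ we conclude that
\[
\pi^k\lambda(x)=\{(\varphi-1)w,x\}=\{w,(\psi_L-1)x\}=0\ .\qedhere
\]
\end{proof}

\begin{rem}
The module $H^1_{Iw}(L_\infty/L,V_0(\tau))$ has rank $[L:\Qp]d$ over $o[[\Gamma]]$, whereas $M^{\psi_L=1}$ has rank $d$ over $D(\Gamma,L)$ by Cor.\ \ref{heart}. So for $L\neq\Qp$ and $d>0$ the second module is not the base change of the first, and Thm.\ \ref{galois} cannot be improved to an isomorphism.
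\end{rem}

\end{document}
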